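\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\bf\arabic*., ref=\arabic*}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\integers}{\mathbb Z}
\newcommand{\reals}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\g}{\mathbf g}
\newcommand{\e}{\mathbf e}
\newcommand{\G}{\mathcal G}
\newcommand{\tB}{\widetilde B}
\newcommand{\tE}{\widetilde E}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\Dom}{\mathcal P^{\tB}_{\tl}}

\title{Dominance regions for cluster algebras with dense $\g$-vector fans}
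\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all dominance regions, with arbitrary coefficients, for every block-indecomposable exchange matrix whose $\g$-vector fan is dense.
This covers the finite and affine types, the types $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$, and all marked surfaces and orbifolds except the closed ones with a single puncture.
Outside one degenerate case, where it is an affine subspace, the dominance region is an explicit parallelotope.
In affine type, this recovers the line segments found by Reading, Rupel, and Stella and settles the case that they left open.
The proof is uniform.
Its main tool is a unique decomposition of every real vector into a part in the $\g$-vector fan and indecomposable imaginary parts.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $\tB$ be an $m\times n$ extended exchange matrix with exchange matrix $B$.
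The dominance region $\Dom$ of $\tl\in\reals^m$ consists of the vectors that, after any sequence of mutations, differ from $\tl$ by a nonnegative combination of the columns of the mutated matrix.
Rupel and Stella~\cite{RSDom} introduced these regions as a geometric form of Qin's dominance order~\cite{Qin}, which governs the pointed bases of upper cluster algebras.
The regions also constrain products of theta functions~\cite{mutheta}.

Rupel and Stella treated rank $2$.
Reading, Rupel, and Stella~\cite{RRS} then showed that every dominance region of finite type is a point, using a case analysis that includes computer calculations.
Their main theorem says that in affine type the region is a line segment when $\tl$ lies over the relative interior of the imaginary wall.
For the remaining $\tl$ in affine type, they showed that the region is a point if the columns of $\tB$ are linearly independent, and they left the general statement open \cite[Probable Theorem~4.29]{RRS}.
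To our knowledge, these are the only types in which the dominance regions have been determined.

Here we assume only that the $\g$-vector fan of $B$ is dense.
We call a vector imaginary if it is fixed by the tropical Donaldson--Thomas transformation.
Each imaginary vector $\nu$ equals $-\frac12B\delta(\nu)$ for a distinguished nonnegative vector $\delta(\nu)$, which plays the role of the imaginary root.
We show that every $\lambda\in\reals^n$ is uniquely a compatible sum of a vector in the $\g$-vector fan and indecomposable imaginary vectors $\nu_1,\ldots,\nu_r$ (Theorem~\ref{decomp}).
Our main result (Theorem~\ref{main}) is that, for $\tl$ lying over $\lambda$,
\[\Dom=\Bigl\{\tl+\sum_{j=1}^r a_j\tB\delta(\nu_j):0\le a_j\le\tfrac12\Bigr\}.\]
The only hypothesis on coefficients is that some mutation of $\tB$ has no nonzero nonnegative vector in its kernel.
For block-indecomposable $B$, we say exactly when this hypothesis fails, and we show that the region is then $\tl+\tB\reals^n$.

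The $\g$-vector fan is known to be dense in finite type, in affine type~\cite{afframe}, in types $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$~\cite{PY}, and for all marked surfaces~\cite{Ysurf} and weighted orbifolds~\cite{Yorb} other than closed ones with exactly one puncture.
In finite type $r=0$, so we obtain a case-free proof of the result of~\cite{RRS}.
In affine type $r\le1$, and we obtain both the main theorem of~\cite{RRS} and the statement left open there.
Beyond affine type, parallelotopes of higher dimension occur.

The proofs do not use root systems, surfaces, or representations.
We start from tropical $F$-polynomials evaluated at $\g$-vectors.
These numbers are the partial $F$-invariants of Cao~\cite{Cao} and Cao, Fujita, and Murakami~\cite{CFM}, whose representation-theoretic counterparts appear in \cite{DWZ,Fei}.
Density lets us extend them to a continuous pairing on $\reals^n$ that is convex in each argument and vanishes on the diagonal.
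Most of our arguments come from playing these two properties against each other.

The decomposition has several precedents.
For integer vectors, it is analogous to the canonical decomposition of Derksen and Fei~\cite{DF}, whose non-rigid summands over a tame algebra are fixed by the Auslander--Reiten translation by a theorem of Geiss, Labardini-Fragoso, and Schr\"oer (see~\cite{PY}).
Related results on real Grothendieck groups are in \cite{Asai,AI}.
For irrational vectors, the model is the ergodic decomposition of a measured lamination.

Section~\ref{dom sec} constructs the pairing, Section~\ref{decomp sec} proves the decomposition, and Section~\ref{main sec} proves the main theorem.
Integral dominance regions are treated in Section~\ref{int sec}.

\section{Dominance regions}\label{dom sec}
In this section, we fix notation and translate dominance into an inequality between convex functions.
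Our conventions are those of \cite{ca4,RRS}.

\subsection{Definitions and background}
Let $B=[b_{ij}]$ be an $n\times n$ exchange matrix, with positive integers $d_i$ such that $d_ib_{ij}=-d_jb_{ji}$.
Let $\tB$ be an $m\times n$ integer matrix whose first $n$ rows form $B$.
The mutations $B_t$ and $\tB_t$ are indexed by the vertices $t$ of the $n$-regular tree, which we call \newword{seeds}.
Vectors are compared componentwise, and $[a]_+=\max(a,0)$.
Put $\br{\xi,v}=\sum_id_i\xi_iv_i$, so that $\br{B_tv,w}=-\br{B_tw,v}$.

When we consider an edge from $t$ to $t'$ labeled $k$, unprimed symbols refer to $t$ and primed symbols to $t'$.
Write $b_k$ and $\tilde b_k$ for the $k$th columns of $B_t$ and $\tB_t$.
For a sign $\ep$, define linear involutions $E_\ep$ and $F_\ep$ of $\reals^n$ by
\begin{align*}
(E_\ep\xi)_k&=-\xi_k,&(E_\ep\xi)_i&=\xi_i+[\ep b_{ik}]_+\xi_k\quad(i\ne k),\\
(F_\ep v)_k&=-v_k+\textstyle\sum_j[-\ep b_{kj}]_+v_j,&(F_\ep v)_i&=v_i\quad(i\ne k).
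\end{align*}
The first line also defines $\tE_\ep$ on $\reals^m$.
We have $\tB'=\tE_\ep\tB F_\ep$ \cite[(3.2)]{ca3}, and directly from the definitions,
\[\br{E_\ep\xi,F_\ep v}=\br{\xi,v},\qquad F_+v=F_-v-(Bv)_k\e_k.\]
The \newword{mutation map} $\eta$ sends $\xi$ to $E_\ep\xi$ when $\ep\xi_k\ge0$.
Equivalently,
\[\xi'=\eta(\xi)=E_-\xi+[\xi_k]_+b_k.\]
The same formula with $\tE_-$ and $\tilde b_k$ defines mutation on $\reals^m$.

A \newword{point} $\lambda$ is a family of vectors $\lambda^t\in\reals^n$ related by mutation maps.
It is determined by its coordinates $\lambda^t$ in any one seed.
When a seed is fixed, we drop it from the notation and form sums and differences of points in its coordinates.
Families $\tl$ of vectors in $\reals^m$ are defined in the same way, and $\lambda$ always denotes the first $n$ coordinates of $\tl$.
The \newword{dominance region} is
\[\Dom=\bigl\{\tilde\mu:\tilde\mu^t\in\tl^t+\tB_t\reals^n_{\ge0}\text{ for every seed }t\bigr\}.\]

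\begin{lemma}\label{step}
Along an edge labeled $k$, suppose $\alpha'=F_-\alpha+c\,\e_k$.
Then
\[\tB'\alpha'=\tE_-\tB\alpha-c\,\tilde b_k\quad\text{and}\quad\br{\xi',\alpha'}-\br{\xi,\alpha}=-d_k\bigl(c\,\xi_k+[\xi_k]_+(B\alpha)_k\bigr).\]
\end{lemma}
\begin{proof}
The first identity holds because column $k$ of $\tB'$ is $-\tilde b_k$.
For the second, expand the pairing, using $b_{kk}=0$ and $\br{b_k,\alpha}=-d_k(B\alpha)_k$.
\end{proof}

Let $C_s^\pm$ be the set of points with $\pm\lambda^s\ge0$, and let $x_{i;s}$ be the point with $s$-coordinates $\e_i$.
We call the points $x_{i;s}$ \newword{$\g$-vectors}.
We use two standard facts.

First, the $t$-coordinates of $x_{1;s},\ldots,x_{n;s}$ are the usual $\g$-vectors of the cluster at $s$ relative to $t$.
They form a basis of $\integers^n$, and in each position their entries weakly agree in sign \cite{GHKK,NZ}.
Thus $C_s^+$ is a simplicial cone in every seed, mutation maps are linear on it, and no coordinate vanishes in its interior.
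Negation takes points for $B$ to points for $-B$ and exchanges $C^+_s$ with $C^-_s$.
We call this symmetry \newword{reversal}.
It shows that $C_s^-$ has the same properties.

Second, the $F$-polynomial $F^t$ of a cluster variable relative to $t$ has nonnegative coefficients and constant term $1$ \cite{GHKK}.
If $g$ is the $\g$-vector relative to $t$, then along an edge labeled $k$,
\begin{equation}\label{F mut}
F^t(y)=y_k^{[g_k]_+}(1+y_k)^{-g_k}F^{t'}(y'),
\end{equation}
where $y'_k=y_k^{-1}$ and $y'_j=y_jy_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}$ for $j\ne k$.
This is \cite[Proposition~6.8]{ca4}, in the form \cite[Proposition~2.4]{DWZ}, combined with the mutation rule for $\g$-vectors.

Let $\G=\bigcup_sC_s^+$ be the support of the $\g$-vector fan.
\emph{For the rest of the paper, we assume that $\G$ is dense.}
By a theorem of Yurikusa~\cite{Yacyc}, this implies that only finitely many different matrices $B_t$ occur.

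\begin{lemma}\label{plus minus}
$\G=\bigcup_tC_t^-$.
\end{lemma}
\begin{proof}
If the interiors of $C_s^+$ and $C_t^-$ meet, then sign-coherence gives containment in both directions.
By density, each $C_t^-$ therefore equals some $C_s^+$.
Suppose $C_s^+=C_t^-$ and $s'$ is adjacent to $s$.
The facet shared by $C_s^+$ and $C_{s'}^+$ is also shared by $C_t^-$ and some $C_{t'}^-$.
The cones $C_{s'}^+$ and $C_{t'}^-$ lie on the same side of this facet, so their interiors meet and they are equal.
Since the tree is connected, every $C_s^+$ equals some $C_t^-$.
\end{proof}

\subsection{A pairing on points}
For an edge from $t$ to $t'$ labeled $k$, put
\[\omega(\theta,\lambda)=d_k\bigl([-\theta_k]_+[\lambda_k]_+-[\theta_k]_+[-\lambda_k]_+\bigr).\]
This changes sign if we swap $\theta$ and $\lambda$ or reverse the edge.
For cluster monomials, the first assertion below is \cite[Theorem~1.1]{CFM}.
Sublinear means convex and positively homogeneous.

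\begin{proposition}\label{pairing}
There are continuous functions $p_t(\theta,\lambda)\ge0$, with $p_t$ depending only on $B_t$ when written in $t$-coordinates, that have the following properties.
\begin{enumerate}
\item Along each edge, $p_t-p_{t'}=\omega$.
\item $p_t(\theta,\lambda)=0$ if $\theta^t\ge0$, if $\lambda^t\le0$, or if $\theta=\lambda$.
\item $p_t(\theta,\lambda)$ is sublinear in $\theta^t$ and sublinear in $\lambda^t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Omega_{t,s}$ be the sum of $\omega$ along the path from $t$ to $s$.
Then $\Omega_{t,s}=\Omega_{t,u}+\Omega_{u,s}$ for all $u$.
For $\theta\in C_s^+$, let $P_t$ be the Minkowski sum over $i$ of $\theta_i^s$ times the Newton polytope of the $F$-polynomial of $x_{i;s}$ relative to $t$.
Substitute $y_j=z^{d_j\lambda^t_j}$ in \eqref{F mut} and let $z\to\infty$.
Then $y'_j$ has the order of $z^{d_j\lambda_j^{t'}}$, and comparing orders of growth gives
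\[\max_{v\in P_t}\br{\lambda^t,v}-\max_{v\in P_{t'}}\br{\lambda^{t'},v}=\omega(\theta,\lambda).\]
This holds first for $\theta=x_{i;s}$, and then on $C_s^+$ by sign-coherence.
Since $P_s=\set0$, we get $\Omega_{t,s}(\theta,\lambda)=\max_{v\in P_t}\br{\lambda^t,v}\ge0$ for every $t$.
Hence the maximum of $\Omega_{t,u}(\theta,\lambda)$ over $u$ is attained at $u=s$.

The value $\omega(\theta,\lambda)$ for $B$ equals the value $\omega(-\lambda,-\theta)$ for $-B$.
So by reversal, if $\lambda\in C_s^-$, then $\max_u\Omega_{t,u}(\theta,\lambda)=\max_{v\in Q_t}\br{-\theta^t,v}$ for a polytope $Q_t\subseteq\reals^n_{\ge0}$ that depends on $\lambda$ and is $\set0$ when $t=s$.

By Lemma~\ref{plus minus}, the function $p_t=\max_u\Omega_{t,u}$ has both descriptions on $\G\times\G$.
Taking $\lambda^t=\e_i$ for each $i$ bounds the radius of $P_t$ by a constant times $|\theta^t|$.
Taking $\theta^t=-\e_i$ bounds the radius of $Q_t$ by a constant times $|\lambda^t|$.
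Thus $p_t$ is Lipschitz on bounded subsets of $\G\times\G$, and it extends continuously to all pairs of points.
The three properties pass to the limit.
\end{proof}

By sublinearity, there are compact convex sets $N^\pm_t(\lambda)$ with
\[p_t(\lambda,\xi)=\max_{v\in N^+_t(\lambda)}\br{\xi^t,v}\qquad\text{and}\qquad p_t(\xi,\lambda)=\max_{v\in N^-_t(\lambda)}\br{-\xi^t,v}.\]
They contain $0$ and lie in $\reals^n_{\ge0}$, by Proposition~\ref{pairing}.

\begin{lemma}\label{lattice}
If $\lambda$ has integer coordinates, then $N_t^\pm(\lambda)$ are lattice polytopes.
\end{lemma}
\begin{proof}
For $\xi\in C_s^-$ we have $p_t(\lambda,\xi)=\Omega_{t,s}(\lambda,\xi)$.
On $C_s^-$, each mutation acts by some $E_\ep$, which is adjoint to the integer matrix $F_\ep$.
Thus $p_t(\lambda,\xi)=\br{\xi^t,v_s}$ on $C_s^-$ for an integer vector $v_s$, which lies in $N_t^+(\lambda)$ because it is a gradient of the support function.
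There are finitely many such vectors, and by density their convex hull is $N^+_t(\lambda)$.
The case of $N_t^-(\lambda)$ is symmetric.
\end{proof}

The sum $I(\theta,\lambda)=p_t(\theta,\lambda)+p_t(\lambda,\theta)$ does not depend on $t$.
In any seed, define vectors $f^\pm(\lambda)$ by $d_if_i^\pm(\lambda)=I(\lambda,\pm\e_i)$.
Then $f_i^\pm(\lambda)$ is the largest $i$th entry of a vector in $N^\pm(\lambda)$.

The next proposition describes the tropical Donaldson--Thomas transformation.
For $\g$-vectors, the formula for $\tau$ is due to Fujiwara and Gyoda~\cite{FG}.

\begin{proposition}\label{tau}
For each point $\lambda$, the vectors $-\lambda^t-B_tf_t^+(\lambda)$ are the coordinates of a point $\tau\lambda$.
If $\lambda\in C_s^+$, then $(\tau\lambda)^s=-\lambda^s$.
In every seed,
\begin{equation}\label{tau eq}
p(\lambda,\xi)-p(\xi,\tau\lambda)=\br{\xi,f^+(\lambda)}\quad\text{for all }\xi.
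\end{equation}
\end{proposition}
\begin{proof}
By continuity, we may assume $\lambda\in C_s^+$.
Define $\bar\lambda$ by $\bar\lambda^s=-\lambda^s$.
We claim that in each seed there is a vector $u$ with $\lambda+\bar\lambda=-Bu$ and $p(\lambda,\xi)-p(\xi,\bar\lambda)=\br{\xi,u}$ for all $\xi$.
At $s$, take $u=0$.
Along an edge, put $c_\pm=[\pm\lambda_k]_++[\pm\bar\lambda_k]_+$, so that $(Bu)_k=c_--c_+$, and take $u'=F_-u+c_+\e_k$.
By Lemma~\ref{step}, the first equation persists, and both sides of the second increase by $d_k(c_+[-\xi_k]_+-c_-[\xi_k]_+)$.
This proves the claim.
Taking $\xi=\e_i$ shows that $u=f^+(\lambda)$.
\end{proof}

Equation \eqref{tau eq} says that $N^-(\tau\lambda)=f^+(\lambda)-N^+(\lambda)$.
Therefore
\begin{equation}\label{top}
f^+(\lambda)\in N^+(\lambda)\cap N^-(\tau\lambda)\qquad\text{and}\qquad f^-(\tau\lambda)=f^+(\lambda).
\end{equation}

\subsection{Dominance as an inequality}\label{ineq sec}
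Fix a point $\lambda$, a seed $t$, and $\alpha\in\reals^n$.
Let $\mu$ be the point with $\mu^t=\lambda^t+B_t\alpha$.
Set $\alpha^t=\alpha$ and, along each edge leading away from $t$, set
\begin{equation}\label{transport}
\alpha'=F_-\alpha+\bigl([\lambda_k]_+-[\mu_k]_+\bigr)\e_k.
\end{equation}

\begin{lemma}\label{h}
In this situation, the following assertions hold.
\begin{enumerate}
\item If $\tilde\mu^t=\tl^t+\tB_t\alpha$, then $\tilde\mu^s=\tl^s+\tB_s\alpha^s$ for all $s$.
\item The following functions do not depend on $s$:
\begin{align*}
h^+(\theta)&=\br{\theta^s,\alpha^s}+p_s(\theta,\lambda)-p_s(\theta,\mu),\\
h^-(\theta)&=-\br{\theta^s,\alpha^s}+p_s(\lambda,\theta)-p_s(\mu,\theta).
\end{align*}
\item If $\theta\in C_s^\pm$, then $h^\pm(\theta)=\pm\br{\theta^s,\alpha^s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is the first identity of Lemma~\ref{step}.
Put $c_\pm=[\pm\lambda_k]_+-[\pm\mu_k]_+$, so that $(B\alpha)_k=c_--c_+$.
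The second identity gives
\[\br{\theta',\alpha'}-\br{\theta,\alpha}=d_k\bigl(c_+[-\theta_k]_+-c_-[\theta_k]_+\bigr)=\omega(\theta,\lambda)-\omega(\theta,\mu).\]
The other assertions now follow from Proposition~\ref{pairing}.
\end{proof}

Let $A_t(\lambda)$ be the set of $\alpha$ such that $\alpha^s\ge0$ for all $s$.
By density, $\alpha\in A_t(\lambda)$ if and only if $h^+\ge0$ everywhere, and also if and only if $h^-\ge0$ everywhere.
By Lemma~\ref{h},
\begin{equation}\label{A in P}
\tl+\tB A(\lambda)\subseteq\Dom,
\end{equation}
with equality if the columns of $\tB$ are linearly independent.

\section{Decomposition of points}\label{decomp sec}
Points $\lambda$ and $\mu$ are \newword{compatible} if $I(\lambda,\mu)=0$.
We will see that their sum is then the same in every seed.
We write it as $\lambda\oplus\mu$ and call $\lambda$ and $\mu$ \newword{summands} of it.
A nonzero point is \newword{indecomposable} if all its summands are multiples of it.
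A point $\nu$ is \newword{imaginary} if $\tau\nu=\nu$.
In that case we write $\delta(\nu)=f^+(\nu)$, so that
\[\nu=-\tfrac12B\delta(\nu)\]
in every seed.
Finally, put $\Phi(\lambda)=N^+(\lambda)\cap N^-(\lambda)$.
This section is devoted to the following theorem, in which $[0,v]$ is the segment from $0$ to $v$.

\begin{theorem}\label{decomp}
Every point can be written as $\lambda=\rho\oplus\nu_1\oplus\cdots\oplus\nu_r$, where $\rho\in\G$ and the $\nu_j$ are pairwise nonproportional indecomposable imaginary points.
The expression is unique up to order, the $\nu_j$ are linearly independent, and
\[\Phi(\lambda)=[0,\delta(\nu_1)]+\cdots+[0,\delta(\nu_r)].\]
If $\lambda$ has integer coordinates, then each $\delta(\nu_j)$ is an integer vector.
\end{theorem}

\subsection{Compatible points}
For cluster monomials, the criterion in the next lemma is proved in~\cite{CFM}.

\begin{lemma}\label{compat}
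Points $\lambda$ and $\mu$ are compatible if and only if $\lambda^t_k\mu^t_k\ge0$ for all $t$ and $k$.
In that case, the vectors $\lambda^t+\mu^t$ form a point $\lambda\oplus\mu$, and each $p_t$ is additive on $\lambda\oplus\mu$ in either argument.
\end{lemma}
\begin{proof}
If $I(\lambda,\mu)=0$, then every $p_t(\lambda,\mu)$ is zero.
So $\omega(\lambda,\mu)=0$ on every edge, which is the sign condition.
Conversely, the sign condition makes every mutation map additive on $\lambda$ and $\mu$, and makes every $\omega$ additive on them in either argument.
We have $p_t(\,\cdot\,,\xi)=\Omega_{t,s}(\,\cdot\,,\xi)$ for $\xi\in C_s^-$ and $p_t(\xi,\,\cdot\,)=\Omega_{t,s}(\xi,\,\cdot\,)$ for $\xi\in C_s^+$.
Thus $p_t$ is additive by density.
Expanding $p_t(\lambda\oplus\mu,\lambda\oplus\mu)=0$ gives $I(\lambda,\mu)=0$.
\end{proof}

We will use several consequences without comment.
The functions $I$, $N^\pm$, and $f^\pm$ are additive on compatible sums.
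A point compatible with $\lambda$ is compatible with every summand of $\lambda$.
Each coordinate of a summand of $\lambda$ lies between $0$ and the corresponding coordinate of $\lambda$, so $\g$-vectors are indecomposable.
Hence, if a positive multiple of a $\g$-vector $x$ is a summand of $\lambda\in C_s^+$, then $x=x_{i;s}$ for some $i$ with $\lambda_i^s>0$.

The next lemma is an analogue of a result of Lenzhen and Masur~\cite{LM} on intersection numbers of measured foliations.

\begin{lemma}\label{summand}
If $I(\theta,\mu)\le I(\theta,\lambda)$ for all $\theta$, then $\mu$ is a summand of $\lambda$.
\end{lemma}
\begin{proof}
Fix a seed.
For $0\le c<1$, put $\theta=\lambda-c\mu$.
Then
\[I(\theta,\mu)\le I(\theta,\lambda)\le I(\theta,\theta)+cI(\theta,\mu)=cI(\theta,\mu),\]
so $I(\theta,\mu)=0$.
Letting $c\to1$ shows that $\lambda-\mu$ is compatible with $\mu$.
\end{proof}

\subsection{The face $\Phi(\lambda)$}
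Since $p(\lambda,\lambda)=0$, the function $\br{\lambda,\,\cdot\,}$ is nonpositive on $N^+(\lambda)$ and nonnegative on $N^-(\lambda)$.
It therefore vanishes on $\Phi(\lambda)$.

\begin{lemma}\label{face}
For either sign, $\Phi(\lambda)=\set{v\in N^\pm(\lambda):\br{\lambda,v}=0}$.
Moreover, $\Phi(\lambda\oplus\mu)=\Phi(\lambda)+\Phi(\mu)$.
\end{lemma}
\begin{proof}
Suppose $v\in N^-(\lambda)$ and $\br{\lambda,v}=0$.
For any $\xi$ and any $c>0$, put $\theta=\lambda-c\xi$.
Then
\[c\br{\xi,v}=\br{-\theta,v}\le p(\theta,\lambda)\le p(\theta,\theta)+c\,p(\theta,\xi)=c\,p(\theta,\xi).\]
Dividing by $c$ and letting $c\to0$ gives $\br{\xi,v}\le p(\lambda,\xi)$.
Thus $v\in N^+(\lambda)$.
The other sign is symmetric.

Additivity of $N^\pm$ gives $\Phi(\lambda)+\Phi(\mu)\subseteq\Phi(\lambda\oplus\mu)$.
Conversely, write a vector of $\Phi(\lambda\oplus\mu)$ as $v+w$ with $v\in N^+(\lambda)$ and $w\in N^+(\mu)$.
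The four terms of $\br{\lambda+\mu,v+w}=0$ are nonpositive, so they all vanish.
\end{proof}

\begin{lemma}\label{face mut}
Consider an edge from $t$ to $t'$ labeled $k$, and let $v\in\Phi_t(\lambda)$.
If $\lambda_k=0$, then $(Bv)_k=0$.
If $\ep\lambda_k\ge0$, then $F_\ep v\in\Phi_{t'}(\lambda)$.
\end{lemma}
\begin{proof}
Let $\phi$ be the support function of $\Phi_t(\lambda)$.
By Lemma~\ref{face},
\[\phi(\xi)=\lim_{c\to0^+}c^{-1}p_t(\lambda,\lambda+c\xi)=\lim_{c\to0^+}c^{-1}p_t(\lambda-c\xi,\lambda),\]
and likewise for the support function $\phi'$ at $t'$.
Suppose $\lambda_k=0$.
Then $\omega(\lambda,\,\cdot\,)=0$ and $\eta(\lambda\pm c\xi)=\lambda'+c\,\eta(\pm\xi)$.
The two limits give $\phi(\xi)=\phi'(\eta(\xi))$ and $\phi(\xi)=\phi'(-\eta(-\xi))$.
Since $-\eta(-\xi)=\eta(\xi-|\xi_k|b_k)$, we obtain $\phi(\xi)=\phi(\xi-|\xi_k|b_k)$.
So $\phi(\e_k+jb_k)$ is independent of $j\in\integers$.
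This forces $\br{b_k,v}=0$, that is, $(Bv)_k=0$.
In particular, $F_+v=F_-v$.

Now, whether or not $\lambda_k=0$, every $\xi$ near $\lambda$ satisfies
\[p_{t'}(\lambda,\xi)=p_t(\lambda,\xi)\ge\br{\xi,v}=\br{\xi',F_\ep v},\]
with equality at $\xi=\lambda$.
A local minimum of a convex function is global, so $p_{t'}(\lambda,\xi)\ge\br{\xi',F_\ep v}$ for all $\xi$.
Lemma~\ref{face} gives $F_\ep v\in\Phi_{t'}(\lambda)$.
\end{proof}

Thus each $v\in\Phi_t(\lambda)$ determines vectors $v^s\in\Phi_s(\lambda)$ for all $s$, by invertible linear maps.
Since $N_s^+(\rho)=\set0$ for $\rho\in C_s^+$, it follows that
\begin{equation}\label{rigid face}
\Phi(\rho)=\set0\quad\text{for all }\rho\in\G.
\end{equation}

\begin{proposition}\label{A and Phi}
Fix a seed and a point $\lambda$.
\begin{enumerate}
\item A vector $\alpha$ is in $A(\lambda)$ if and only if $\nu=-B\alpha$ is a summand of $\lambda$ and $\alpha\in\Phi(\nu)$.
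\item If $v\in\Phi(\lambda)$, then $\frac12v\in A(\lambda)$.
In particular, $-\frac12Bv$ is a summand of $\lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the notation of Section~\ref{ineq sec}.
If $\alpha\in A(\lambda)$, then $I(\,\cdot\,,\lambda)-I(\,\cdot\,,\mu)=h^++h^-\ge0$, so $\lambda=\mu\oplus\nu$ by Lemma~\ref{summand}.
Whenever $\lambda=\mu\oplus\nu$, additivity gives
\[h^+(\theta)=\br{\theta,\alpha}+p(\theta,\nu)\qquad\text{and}\qquad h^-(\theta)=-\br{\theta,\alpha}+p(\nu,\theta).\]
Both are nonnegative exactly when $\alpha\in\Phi(\nu)$.
This proves the first assertion.

For the second, take $\alpha=cv$ with $c\ge0$, and write $\mu_c$ and $h_c^\pm$ for the resulting point and functions.
Suppose that $\alpha^s=cv^s$ at some seed $s$, and that $\lambda$ and $\mu_c$ weakly agree in sign in position $k$ there.
Then \eqref{transport} and Lemma~\ref{face mut} show that the same equation holds after mutation at $k$.
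(If $\lambda_k=0$, then the $k$th entry of $\mu_c$ is also $0$.)
So for any fixed $s$, we have $\alpha^s=cv^s$ for all small $c$.

Let $\theta\in C_s^\pm$.
For small $c$, we get $h_c^\pm(\theta)=\pm c\br{\theta^s,v^s}\le cI(\theta,\lambda)$, because $v^s\in N_s^\pm(\lambda)$.
Computed in the original seed, $h_c^\pm(\theta)$ is a concave function of $c$ that vanishes at $0$.
Hence $h_c^\pm(\theta)\le cI(\theta,\lambda)$ for all $c\ge0$, and by density this holds for all $\theta$.
Adding the two inequalities gives
\[I(\theta,\lambda)-I(\theta,\mu_c)\le2cI(\theta,\lambda).\]
Taking $\theta=\mu_c$ shows that $\mu_c$ is compatible with $\lambda$ for $c<\frac12$, and hence for $c=\frac12$.
For $c=\frac12$, the previous paragraph now gives $\alpha^s=\frac12v^s\ge0$ for all $s$.
\end{proof}

\begin{lemma}\label{push}
Suppose $\theta\ge\lambda$ in some seed.
Then $N^+(\theta)\subseteq N^+(\lambda)$ and $N^-(\theta)\supseteq N^-(\lambda)$.
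If also $\theta_j\ge\lambda_j+f_j^+(\lambda)$, then $\theta$ is compatible with $\e_j$.
\end{lemma}
\begin{proof}
The containments follow from sublinearity, since $p(\theta-\lambda,\,\cdot\,)$ and $p(\,\cdot\,,\lambda-\theta)$ vanish.
Let $v$ be a nonzero vertex of the lattice polytope $N^-(\e_j)$.
By Lemma~\ref{face} and \eqref{rigid face}, $v_j\ne0$, so $v_j\ge1$.
Therefore
\[\br{-\theta,v}\le\br{-\lambda,v}-d_jf_j^+(\lambda)\le p(\lambda,\e_j)-d_jf^+_j(\lambda)=0.\]
Thus $p(\theta,\e_j)=0$, and $p(\e_j,\theta)=0$ in any case.
\end{proof}

\subsection{Imaginary points}

\begin{proposition}\label{imag}
A point $\nu$ is imaginary if and only if $\br{\nu,f^+(\nu)}=0$ in every seed.
In that case, $\delta(\nu)=f^-(\nu)$, $\delta(\nu)\in\Phi(\nu)$, and
\begin{equation}\label{imag eq}
p(\nu,\xi)-p(\xi,\nu)=\br{\xi,\delta(\nu)}\quad\text{for all }\xi.
\end{equation}
Summands and compatible sums of imaginary points are imaginary.
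The only imaginary point in $\G$ is $0$.
\end{proposition}
\begin{proof}
If $\nu=-\frac12Bf^+(\nu)$, then $\br{\nu,f^+(\nu)}=0$.
Conversely, suppose this pairing vanishes in every seed.
Then $\br{\tau\nu,f^+(\nu)}=0$ too.
By \eqref{top} and Lemma~\ref{face}, $f^+(\nu)$ lies in both $\Phi(\nu)$ and $\Phi(\tau\nu)$.
So in every seed,
\[f^-(\tau\nu)=f^+(\nu)\le f^-(\nu)\qquad\text{and}\qquad f^+(\nu)\le f^+(\tau\nu).\]
For $\xi\in C_t^\pm$, additivity gives $I(\xi,\,\cdot\,)=\pm\br{\xi^t,f_t^\pm(\,\cdot\,)}$.
By density, the two inequalities imply $I(\xi,\tau\nu)=I(\xi,\nu)$ for all $\xi$.
By Lemma~\ref{summand}, each of $\nu$ and $\tau\nu$ is a summand of the other, so they are equal.

The three formulas follow from \eqref{tau eq} and \eqref{top}.
Compatible sums of imaginary points are imaginary because $f^+$ is additive.
If $\chi\oplus\chi'$ is imaginary, then the four terms of $\br{\chi+\chi',f^+(\chi)+f^+(\chi')}=0$ are nonpositive and hence vanish.
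So $\chi$ is imaginary.
The last statement follows from \eqref{rigid face}.
\end{proof}

The number $I(x_{i;s},\tau x_{j;s})$ is $I(\e_i,-\e_j)$ computed at $s$, so it depends only on $i$, $j$, and $B_s$.
Let $M$ be the largest of these finitely many numbers.

\begin{proposition}\label{rough}
If $x_q$ are $\g$-vectors, $c_q\ge0$ tends to $0$, and $c_qx_q$ tends to $\nu$, then $\nu$ is imaginary.
Every point is $\rho\oplus\zeta$ for some $\rho\in\G$ and some imaginary $\zeta$.
\end{proposition}
\begin{proof}
For a $\g$-vector $x$, equation \eqref{tau eq} gives $0\le-\br{x,f^+(x)}=p(x,\tau x)\le M$ in every seed.
Multiplying by $c_q^2$ and taking the limit gives $\br{\nu,f^+(\nu)}=0$.

Now write $\lambda$ as a limit of points $c_{1,q}x_{1;s_q}\oplus\cdots\oplus c_{n,q}x_{n;s_q}$ of $\G$.
The summands are bounded by sign-coherence.
Pass to a subsequence in which each summand converges and each integer vector $x_{i;s_q}$ is either constant or tends to infinity.
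The limits are pairwise compatible.
Those of the first kind lie in a common cone $C_s^+$.
Those of the second kind have $c_{i,q}\to0$, so they are imaginary.
\end{proof}

\subsection{Indecomposable imaginary points}
It remains to compute $\Phi(\nu)$ for an indecomposable imaginary point $\nu$.
The difficulty is that $B$ may have a kernel, so that $\nu=-B\alpha$ does not determine $\alpha$.
We resolve it by a compactness argument, which needs two lemmas.

\begin{lemma}\label{zero entry}
Suppose $\nu=-B\alpha$ and $\alpha\in N^+(\nu)$ in some seed.
If $\alpha_j=0$, then $\nu$ is compatible with $\e_j$.
\end{lemma}
\begin{proof}
Since $\br{\nu,\alpha}=0$, we have $\alpha\in\Phi(\nu)$.
Put $\theta=\nu+f_j^+(\nu)\e_j$.
By Lemma~\ref{push}, $\theta$ is compatible with $\e_j$ and $\alpha\in N^-(\theta)$.
Also $\br{\theta,\alpha}=0$, so $\alpha\in\Phi(\theta)$.
By Proposition~\ref{A and Phi}, $\frac12\nu$ is a summand of $\theta$.
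\end{proof}

\begin{lemma}\label{good seed}
Let $\nu$ be an indecomposable imaginary point and let $x$ be a $\g$-vector with $I(x,\nu)>0$.
Then there are $s$ and $i$ such that $x=x_{i;s}$ and $I(x_{l;s},\nu)\le2M\,I(x,\nu)$ for all $l$.
\end{lemma}
\begin{proof}
Work in a seed where $x=\e_j$.
Put $c=2f_j^+(\nu)$, so that $0<c\le2I(x,\nu)$, and put $\theta=\nu+c\,\e_j$.
By Lemma~\ref{push}, $\theta=(\nu+\frac c2\e_j)\oplus\frac c2x$.
Write $\theta=\rho\oplus\zeta$ as in Proposition~\ref{rough}.
Then $\delta(\zeta)\in\Phi(\theta)\subseteq N^+(\nu)$.
Since $\zeta$ is compatible with $x$, the $j$th entry of $\delta(\zeta)$ is $0$, so $\br{\nu,\delta(\zeta)}=\br{\theta,\delta(\zeta)}=0$.
Thus $\delta(\zeta)\in\Phi(\nu)$, and $\zeta$ is a summand of $\nu$ by Proposition~\ref{A and Phi}.
So $\zeta$ is a multiple of $\nu$ that is compatible with $x$, which forces $\zeta=0$.

Therefore $\theta\in C_s^+$ for some $s$, and $x=x_{i;s}$ for some $i$.
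In the original seed, $\nu=\theta+c\,\tau x$.
Hence $I(x_{l;s},\nu)\le I(x_{l;s},\theta)+cI(x_{l;s},\tau x)\le cM$.
\end{proof}

\begin{proposition}\label{segment}
If $\nu$ is an indecomposable imaginary point, then $\Phi(\nu)=[0,\delta(\nu)]$.
\end{proposition}
\begin{proof}
For a seed $s$ and an index $i$, consider the set of vectors $\beta$ such that the point $\chi$ with $\chi^s=-B_s\beta$ satisfies
\[\beta\in N_s^+(\chi),\qquad I(x_{i;s},\chi)=1,\qquad I(x_{l;s},\chi)\le2M\text{ for all }l.\]
This set is closed, and it is bounded because $0\le\beta\le f_s^+(\chi)$.
By Lemma~\ref{zero entry}, $\beta_i>0$ on it.
The set depends only on $B_s$ and $i$.
So there is a constant $\gamma$ with $0<\gamma<1$ such that $d_i\beta_i\ge\gamma/2$ on all of these sets.

Fix a seed, and let $H=\set{\alpha\in\Phi(\nu):B\alpha=-\nu}$.
This compact set contains $a=\frac12\delta(\nu)$.
For any $\alpha$ with $B\alpha=-\nu$, apply Lemma~\ref{h} with $\lambda=\nu$ and $\mu=0$, and write $h_\alpha(\theta)=\br{\theta,\alpha}+p(\theta,\nu)$ for $h^+$.
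By Lemma~\ref{face}, $\alpha\in H$ if and only if $h_\alpha\ge0$.
Since $h_\alpha$ is independent of the seed, $\alpha\in H$ implies $\alpha^s\in\Phi_s(\nu)$ for all $s$.
By \eqref{imag eq}, $h_a=\frac12I(\,\cdot\,,\nu)$.

Let $\alpha\in H$ and let $x$ be a $\g$-vector with $I(x,\nu)>0$.
Choose $s$ and $i$ as in Lemma~\ref{good seed}.
Then $\beta=\alpha^s/I(x,\nu)$ belongs to the set in the first paragraph, so
\[h_\alpha(x)=d_i\alpha_i^s\ge\tfrac\gamma2I(x,\nu)=\gamma h_a(x).\]
The inequality $h_\alpha(x)\ge\gamma h_a(x)$ also holds when $I(x,\nu)=0$.
By additivity and density, $h_\alpha\ge\gamma h_a$ everywhere.
This says that $a+(\alpha-a)/(1-\gamma)\in H$.
A bounded set that is mapped into itself by this dilation is $\set a$.

Now let $v\in\Phi(\nu)$.
By Proposition~\ref{A and Phi}, $-\frac12Bv=c\nu$ for some $c$ with $0\le c\le1$, and $\frac12v\in\Phi(c\nu)=c\,\Phi(\nu)$.
If $c=0$, then $v=0$.
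Otherwise $v/(2c)\in H$, so $v=c\,\delta(\nu)$.
The opposite containment holds by convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}]
Write $\lambda=\rho\oplus\zeta$ as in Proposition~\ref{rough}.
Choose a maximal set of pairwise compatible imaginary points that contains $\zeta$.
By maximality, it is a closed convex cone that is closed under taking summands, and it lies in an orthant.
So it is generated by its extreme rays, and these are spanned by indecomposable points.
This proves existence.

For any expression as in the theorem, the formula for $\Phi(\lambda)$ follows from Lemma~\ref{face}, Proposition~\ref{segment}, and \eqref{rigid face}.
Let $\chi$ be an indecomposable imaginary summand of $\lambda$.
Then $\delta(\chi)\in\Phi(\lambda)$, and applying $-\frac12B$ gives $\chi=\bigoplus_jc_j\nu_j$ with $0\le c_j\le1$.
So $\chi=c_j\nu_j$ for a single $j$.
Thus the $\nu_j$ are the maximal indecomposable imaginary summands of $\lambda$, which proves uniqueness.
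A linear relation among the $\nu_j$ would equate nonnegative combinations of two disjoint subsets of them, contradicting uniqueness.

Finally, the $\delta(\nu_j)$ are linearly independent, so they are vertices of $\Phi(\lambda)$.
This is a face of $N^+(\lambda)$, so the last statement follows from Lemma~\ref{lattice}.
\end{proof}

\begin{corollary}\label{half}
If $\nu=-B\alpha$ and $\alpha\in N^+(\nu)$, then $\nu$ is imaginary and $\delta(\nu)=2\alpha$.
Consequently, $A(\lambda)=\frac12\Phi(\lambda)$ for every point $\lambda$.
\end{corollary}
\begin{proof}
We have $\alpha\in\Phi(\nu)$.
Theorem~\ref{decomp}, applied to $\nu$, gives $\alpha=\sum_jc_j\delta(\nu_j)$ with $c_j\ge0$.
Thus $\nu=\bigoplus_j2c_j\nu_j$, which proves the first statement.
If $\alpha\in A(\lambda)$, then Proposition~\ref{A and Phi} and the first statement give $2\alpha=\delta(\nu)\in\Phi(\nu)\subseteq\Phi(\lambda)$.
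The opposite containment is part of Proposition~\ref{A and Phi}.
\end{proof}

\section{Dominance regions for dense $\g$-vector fans}\label{main sec}
We can now state the main theorem.

\begin{theorem}\label{main}
Suppose the $\g$-vector fan of $B$ is dense and $\tB$ is any extension of $B$.
Let $\tl\in\reals^m$, and write $\lambda=\rho\oplus\nu_1\oplus\cdots\oplus\nu_r$ as in Theorem~\ref{decomp}.
\begin{enumerate}
\item\label{main box}
Suppose that, for some seed $t$, the kernel of $\tB_t$ contains no nonzero vector with nonnegative entries.
Then $\Dom$ is the $r$-dimensional parallelotope
\[\tl+\tfrac12\tB\,\Phi(\lambda)=\Bigl\{\tl+\sum_{j=1}^ra_j\tB\delta(\nu_j):0\le a_j\le\tfrac12\Bigr\}.\]
\item\label{main flat}
Suppose $B$ is block-indecomposable.
Then the hypothesis of Assertion~\ref{main box} fails if and only if $\tB$ and $B$ have the same rank and every vector in the column space of $B$ is imaginary.
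In that case, $\Dom=\tl+\tB\reals^n$.
\end{enumerate}
\end{theorem}

The projection of the parallelotope to $\reals^n$ consists of the points $\rho\oplus c_1\nu_1\oplus\cdots\oplus c_r\nu_r$ with $0\le c_j\le1$.
In particular, the parallelotope is a point exactly when $\lambda\in\G$.

\begin{example}
The matrix
\[B=\begin{bsmallmatrix*}[r]0&2&0&0&-1\\-2&0&0&0&1\\0&0&0&2&-1\\0&0&-2&0&1\\1&-1&1&-1&0\end{bsmallmatrix*}\]
comes from a once-punctured annulus, so its $\g$-vector fan is dense.
Mutating alternately at $1$ and $2$ produces the $\g$-vectors $(-q,q+1,0,0,0)$, with $f^+=(q,q-1,0,0,0)$.
By Proposition~\ref{rough}, $\nu_1=(-1,1,0,0,0)$ is imaginary, with $\delta(\nu_1)=(1,1,0,0,0)$.
Since $N^+(\nu_1)$ is supported on the first two coordinates, $\Phi(\nu_1)$ is a segment and $\nu_1$ is indecomposable.
The same reasoning applies to $\nu_2=(0,0,-1,1,0)$, and the two points are compatible because their supports are disjoint.
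With principal coefficients, the dominance region of any $\tl$ lying over $\nu_1\oplus\nu_2$ is a parallelogram.
\end{example}

\begin{remark}
We do not treat closed surfaces and orbifolds with one puncture, or type $X_7$, whose $\g$-vector fans are not dense.
Density is conjectured in type $X_6$~\cite{PY}, and to our knowledge it is not established in the exceptional non-skew-symmetric extended affine types.
Theorem~\ref{main} applies to these types if their fans are dense.
\end{remark}

When the columns of $\tB$ are linearly independent, Theorem~\ref{main} already follows from \eqref{A in P} and Corollary~\ref{half}.
We now remove that assumption.

\subsection{Arbitrary extended exchange matrices}
Let $L_t=\ker\tB_t$, and let $W$ be the set of points $\theta$ with $\br{\theta^t,L_t}=0$.
By Lemma~\ref{step}, $L_{t'}=F_-L_t$ and $W$ does not depend on $t$.
In each seed, $W$ is a rational subspace whose dimension is the rank of $\tB$.
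It contains the column space of $B_t$, and hence all imaginary points.
Thus, if $\rho\oplus\zeta\in W$ with $\zeta$ imaginary, then $\rho\in W$.

By Gordan's theorem, $L_t$ contains no nonzero nonnegative vector if and only if $W$ contains a point whose $t$-coordinates are all positive.

\begin{proposition}\label{kernel}
Suppose every rational indecomposable imaginary point is in the closure of $W\cap\G$.
Then $\Dom=\tl+\frac12\tB\,\Phi(\lambda)$ for all $\tl$.
\end{proposition}
\begin{proof}
One containment is \eqref{A in P} together with Corollary~\ref{half}.
For the other, fix a seed and let $\tilde\mu=\tl+\tB\alpha$ be in $\Dom$.
For each $s$, the vector $\alpha^s$ differs from a nonnegative vector by an element of $L_s$.
So $h^+\ge0$ on $W\cap\G$, and hence on rational indecomposable imaginary points.
Since $h^+$ is additive on compatible sums, Theorem~\ref{decomp} gives $h^+\ge0$ on all rational imaginary points.
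By Lemma~\ref{lattice}, applied to the $\e_i$, the maps $f^+$ and $\tau$ are piecewise linear with finitely many rational pieces.
So rational points are dense among the imaginary points.
Thus $h^+\ge0$ on all imaginary points, and then on all of $W$ by Proposition~\ref{rough}.

Put $\nu=\lambda-\mu=-B\alpha$, and let $\Psi$ be the face of $N^+(\nu)$ on which $\br{\mu,\,\cdot\,}$ is largest.
Given $\xi\in W$ and $c>0$, put $\theta=\nu+c\xi\in W$.
Since $\lambda=\theta+(\mu-c\xi)$, we have $p(\theta,\lambda)\le p(\theta,\mu-c\xi)$.
Choose $v_c\in N^+(\theta)$ with $p(\theta,\mu-c\xi)=\br{\mu-c\xi,v_c}$.
Since $\br{\nu,\alpha}=0$,
\[0\le h^+(\theta)\le c\br{\xi,\alpha}+\br{\mu-c\xi,v_c}-\br{\mu,v_c}=c\br{\xi,\alpha-v_c}.\]
By continuity of $p$, a limit point $v$ of the $v_c$ as $c\to0$ lies in $\Psi$, and it satisfies $\br{\xi,v}\le\br{\xi,\alpha}$.
As $\xi\in W$ was arbitrary, no hyperplane strictly separates the compact convex set $\Psi$ from $\alpha+L$.
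So the two sets meet.

Changing $\alpha$ by an element of $L$, we may assume $\alpha\in\Psi$.
By Corollary~\ref{half}, $\nu$ is imaginary and $\delta(\nu)=2\alpha$.
Now $p(\nu,\mu)=\br{\mu,\alpha}$, so \eqref{imag eq} gives $p(\mu,\nu)=-\br{\mu,\alpha}$.
Both numbers are nonnegative, so both are zero.
Thus $\lambda=\mu\oplus\nu$ and $2\alpha\in\Phi(\nu)\subseteq\Phi(\lambda)$.
\end{proof}

The next proof imitates the approximation of a closed curve by twisted arcs, an idea used in \cite{Ysurf,PY}.

\begin{lemma}\label{twist}
If $W$ contains a point whose coordinates in some seed are all positive, then the hypothesis of Proposition~\ref{kernel} holds.
\end{lemma}
\begin{proof}
Work in that seed, and choose $\theta\in W$ with positive integer coordinates.
Let $\nu$ be a rational indecomposable imaginary point, scaled so that $\nu$ and $a=\frac12\delta(\nu)$ are integer vectors.
For each positive integer $q$, write $\theta+q\nu=\rho_q\oplus\zeta_q$ as in Theorem~\ref{decomp}, where $\zeta_q$ is the sum of the imaginary terms.
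Then $\rho_q\in W\cap\G$.

Put $u_q=qa-\frac12\delta(\zeta_q)$, which lies in $\frac12\integers^n$.
We have $u_q\ge0$, because $\delta(\zeta_q)\le f^+(\theta+q\nu)\le q\delta(\nu)$ by Lemma~\ref{push}.
If $u_q=0$, then $\zeta_q=q\nu$ and $\rho_q=\theta$, contradicting $I(\theta,\nu)=\br{\theta,\delta(\nu)}>0$.
So $\br{\theta,u_q}>0$.
Since $\br{\theta+q\nu,\delta(\zeta_q)}=0$ and $\br{\nu,a}=0$,
\[\br{\theta,u_q}=q\bigl(\br{\theta,a}-\br{\nu,u_q}\bigr)\in\tfrac q2\integers.\]
Therefore $\br{\theta,u_q}\ge q/2$.

Along a subsequence, $\rho_q/q$ and $\zeta_q/q$ converge to complementary summands of $\nu$, say $c\nu$ and $(1-c)\nu$.
Then $u_q/q\to ca$, so $c>0$.
Thus $\nu$ is a limit of positive multiples of the $\rho_q$.
\end{proof}

\begin{lemma}\label{dichotomy}
Suppose $B$ is block-indecomposable and $W\cap\G\ne\set0$.
Then $W$ contains a point whose coordinates in some seed are all positive.
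\end{lemma}
\begin{proof}
Choose $\rho\in W\cap\G$ involving as many $\g$-vectors as possible.
Work in a seed where $\rho\ge0$, and let $K$ be the support of $\rho$.
Suppose $K\neq\set{1,\ldots,n}$.
Since $B$ is block-indecomposable, there are $i\in K$ and $j\notin K$ with $b_{ji}\ne0$.

For large $c$, the point $\theta=-b_i+c\rho\in W$ is compatible with $\e_l$ for all $l\in K$, by Lemma~\ref{push}.
Write $\theta=\rho_1\oplus\zeta$ with $\rho_1\in\G$ and $\zeta$ imaginary.
Then $\rho\oplus\rho_1$ is in $W$.
It is also in $\G$, by Theorem~\ref{decomp}, because $\Phi(\rho\oplus\rho_1)=\set0$.
It involves every $\e_l$ with $l\in K$, so by maximality it involves no other $\g$-vector.
Hence $\rho_1$ is supported on $K$, and $\zeta_j=-b_{ji}$.

The point $\zeta$ is compatible with $\e_i$.
Since $f^+(\zeta)=f^-(\zeta)$, it is also compatible with $-\e_i$.
Mutation at $i$ sends $\e_i$, $-\e_i$, and $b_i$ to
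\[-\e_i+[b_i]_+,\qquad\e_i-[-b_i]_+,\qquad b_i,\]
and the third vector is the sum of the first two.
By sublinearity of $I$ in the mutated seed, $\zeta$ is compatible with $b_i$.
But $\zeta_jb_{ji}<0$, contradicting Lemma~\ref{compat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The formula in Assertion~\ref{main box} follows from Lemma~\ref{twist}, Proposition~\ref{kernel}, and Theorem~\ref{decomp}.
The vectors $\tB\delta(\nu_j)$ are linearly independent because they project to the vectors $-2\nu_j$.

Suppose $B$ is block-indecomposable.
By Lemma~\ref{dichotomy}, the hypothesis of Assertion~\ref{main box} fails if and only if $W\cap\G=\set0$.
By Propositions~\ref{imag} and~\ref{rough}, this holds if and only if every point of $W$ is imaginary.
The imaginary points lie in the column space of $B$, which lies in $W$, so this is the stated criterion.
When $W\cap\G=\set0$, Stiemke's theorem shows that every $L_s$ contains a vector with positive entries.
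Thus $\tB_s\reals^n_{\ge0}=\tB_s\reals^n$ for all $s$, and Lemma~\ref{h} gives $\Dom=\tl+\tB\reals^n$.
\end{proof}

\subsection{Finite and affine type}
In finite type, every point is in $\G$, so there are no nonzero imaginary points.
Proposition~\ref{kernel} then gives $\Dom=\set{\tl}$ for all $\tB$ and $\tl$, which is \cite[Theorem~3.1]{RRS}.

In affine type, we use the description of the mutation fan in \cite[Section~4.2 and Proposition~4.24]{RRS}.
There is a vector $\delta^B$ such that $\nu=-\frac12B\delta^B$ is not in $\G$.
Every point outside $\G$ is $\rho+c\nu$, where $c>0$ and $\rho\in\G$ lies in a cone of the mutation fan with $\nu$.
The cones containing $\nu$ span the hyperplane $\set{\xi:\br{\xi,\delta^B}=0}$.
Points in a common cone of the mutation fan weakly agree in sign in every seed~\cite{universal}, so they are compatible.

\begin{corollary}
Suppose $B$ is of affine type and $\tB$ is any extension of $B$.
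If $\lambda\in\G$, then $\Dom=\set{\tl}$.
If $\lambda=\rho\oplus c\nu$ with $\rho\in\G$ and $c>0$, then $\Dom=\set{\tl+a\tB\delta^B:0\le a\le c/2}$.
\end{corollary}
\begin{proof}
Nonzero imaginary points exist, by Proposition~\ref{rough}.
Each has the form $\rho\oplus c\nu$, and $\rho=0$ by Proposition~\ref{imag}.
So the imaginary points form the ray spanned by $\nu$.
In particular, $-\nu$ is a vector in the column space of $B$ that is not imaginary, so Theorem~\ref{main}.\ref{main box} applies.
By \eqref{imag eq}, $\delta(\nu)$ is orthogonal to every point compatible with $\nu$, so it is a multiple of $\delta^B$.
Since $\nu=-\frac12B\delta(\nu)$, it equals $\delta^B$.
\end{proof}

The first statement of the corollary is \cite[Probable Theorem~4.29]{RRS}.
The second is the main theorem of that paper \cite[Theorems~4.1 and~4.56]{RRS}.

\subsection{Integral dominance regions}\label{int sec}
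For $\tl\in\integers^m$, the \newword{integral dominance region} consists of the $\tilde\mu$ with $\tilde\mu^t\in\tl^t+\tB_t\integers^n_{\ge0}$ for every $t$.

\begin{theorem}\label{integral}
Suppose the $\g$-vector fan of $B$ is dense and the columns of $\tB$ are linearly independent.
Then the integral dominance region of $\tl\in\integers^m$ is
\[\Bigl\{\tl+\tB\alpha:\alpha\in\integers^n,\ \alpha=\sum_{j=1}^ra_j\delta(\nu_j)\text{ with }0\le a_j\le\tfrac12\Bigr\}.\]
\end{theorem}
\begin{proof}
If $\alpha$ is an integer vector, then so is every $\alpha^s$, by \eqref{transport}.
By Lemma~\ref{h} and linear independence, the region is therefore $\tl+\tB(A(\lambda)\cap\integers^n)$.
Apply Corollary~\ref{half} and Theorem~\ref{decomp}.
\end{proof}

By Lemma~\ref{plus minus}, $B$ has a green-to-red sequence, so \cite[Theorem~1.2.1]{Qin} applies in the setting of Theorem~\ref{integral}.
It parametrizes the pointed bases of the upper cluster algebra by one scalar for each $\tl$ and each other element of its integral dominance region.
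Theorem~\ref{integral} lists these parameters.

\end{document}
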